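\documentclass[a4paper,11pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{{\mathbb S^{n-1}}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title[Optimal stability for Hessian eigenvalues]{Optimal stability results for the Faber--Krahn inequality of Hessian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1\le k\le n$, we find the optimal rate at which a convex domain of $\R^n$ approaches a ball, in the Hausdorff distance, when its $k$-Hessian eigenvalue approaches that of the ball with the same $(k-1)$-th quermassintegral. Nothing is assumed on the level sets of the eigenfunctions.
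\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the eigenvalue of the $k$-Hessian operator,
\begin{equation}\label{var}
\lambda_k(\Omega)=\min\frac{\int_\Omega(-u)S_k(D^2u)\,dx}{\int_\Omega(-u)^{k+1}\,dx},\qquad 1\le k\le n.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is bounded, open and convex, $S_k(D^2u)$ is the sum of the principal $k\times k$ minors of $D^2u$, and $u$ ranges over the nonzero $k$-convex functions vanishing on $\de\Omega$. Let $\Omega^*_{k-1}$ be the ball with the same $(k-1)$-th quermassintegral as $\Omega$, let $R$ be its radius, and set
\[
\eps(\Omega)=\frac{\lambda_k(\Omega)}{\lambda_k(\Omega^*_{k-1})}-1 .
\]
The Faber--Krahn inequality $\eps(\Omega)\ge0$ was proved in \cite{BT,Ga} under the hypothesis that the eigenfunctions have convex level sets. This hypothesis holds for $k=1$, for $k=n$ and, by recent work \cite{LMQS}, for $k=2$. On the other hand, \cite{LMQS} contains a convex domain of $\R^4$ in which the solution of $S_3(D^2u)=1$ has a nonconvex sublevel set.

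For $k=1$, stability among convex sets goes back to Melas \cite{Me} and Hansen and Nadirashvili \cite{HN}, while the sharp estimate for the Fraenkel asymmetry is in \cite{BDV}. For general $k$, Della Pietra and Gavitone \cite{DG} bounded the Hausdorff asymmetry $\delta_H$ and the interior and exterior deficiencies $d_k,D_k$ (see Section 2.4) by powers of $\eps(\Omega)$. Their exponent for $\delta_H$ is $\frac1{(n+1)(n+3)}$ if $k=n$. If $k<n$ it is at most $\frac1{n+3}$, and convex level sets are required. Masiello and Salerno \cite{MS} later proved, for $k<n$ and convex functions, a P\'olya--Szeg\H o inequality whose remainder is the power $\frac{n+3}2+k+1$ of the Hausdorff asymmetry, and applied it to $\lambda_k$. For the Monge--Amp\`ere operator see also \cite{GhS,PS}.

Our purpose is to obtain the optimal rate for all $k$ and $n$, and to remove the hypothesis on the level sets. We show that, for every convex $\Omega$ with $\eps(\Omega)\le\eps$ and $\eps$ small,
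\begin{equation}\label{main}
\frac{\delta_H(\Omega)}R+d_k(\Omega)+D_k(\Omega)\le C_{n,k}
\begin{cases}
\eps^{\frac2{n+2}} & \text{if } 1\le k\le n-1,\ n\ge3,\\[2pt]
\sqrt{\eps|\log\eps|} & \text{if } k=1,\ n=2,\\[2pt]
\eps^{\frac{2(n+2)}{(n+1)(n+4)}} & \text{if } k=n.
\end{cases}
\end{equation}
In each case the rate is optimal for each of the three quantities. For instance, for the planar Monge--Amp\`ere operator the exponent $1/15$ of \cite{DG} becomes $4/9$.

As in \cite{DG}, we start from the symmetrization of Tso and Trudinger \cite{Ts,Tr}. We keep the remainder of the H\"older inequality, as is done in \cite{PS} for Talenti's comparison, together with those of the Aleksandrov--Fenchel inequalities. They control, respectively, the normal and the tangential derivatives of the support functions of the level sets. A trace inequality and an interpolation in the spirit of Fuglede \cite{Fu} then settle the case $k=n$. For $k<n$ the level sets close to $\de\Omega$ are not known to be convex, and we cross this layer by a contact set argument of Aleksandrov--Bakelman--Pucci (ABP) type. We also need the Aleksandrov--Fenchel inequalities for nonconvex level sets. We derive them from the monotonicity formula of Guan and Li \cite{GL} by adding one dimension, a device suggested by the regularization of Huisken and Ilmanen \cite{HI}.

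Section 2 collects the preliminary material. Sections 3 and 4 contain the statements and proofs of the main results, for $k=n$ and $k<n$ respectively. Section 5 is devoted to the inequalities for nonconvex level sets.

\section{Notation and preliminaries}
Unless otherwise stated, $C$, $c$ and the constants in $O(\cdot)$ depend only on $n$ and $k$. The ball $B_r$ is centered at the origin and $\omega_n=|B_1|$.

Let $\Gamma_k$ be the convex cone of symmetric matrices with $S_1,\dots,S_k>0$; a function is $k$-convex if its Hessian lies in $\overline\Gamma_k$. The following facts are standard (see \cite{CNS,Re}). On $\Gamma_k$ the function $S_k^{1/k}$ is concave and the matrix $S_k^{ij}=\de S_k/\de A_{ij}$ is positive definite. The restriction of $A\in\Gamma_k$ to a hyperplane lies in $\Gamma_{k-1}$. If $\sigma_j$ is the $j$-th elementary symmetric function of the principal curvatures of the level sets of $u$, then
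\begin{equation}\label{reilly}
\de_iS_k^{ij}(D^2u)=0,\qquad S_k^{ij}(D^2u)u_iu_j=\sigma_{k-1}|Du|^{k+1}.
\end{equation}

\subsection{Quermassintegrals}
For a smooth bounded open set $E\subset\R^n$, convex or not, let
\[
W_0(E)=|E|,\qquad W_j(E)=\frac1{n\binom{n-1}{j-1}}\int_{\de E}\sigma_{j-1},\qquad
\zeta_j(E)=\Big(\frac{W_j(E)}{\omega_n}\Big)^{\frac1{n-j}} .
\]
Thus $R=\zeta_{k-1}(\Omega)$. On convex bodies the $W_j$ are the usual quermassintegrals, and $W_j^2\ge W_{j-1}W_{j+1}$ (see \cite{Sc}). For a function $f$ on $\Sp$, we denote by $f^\perp$ the sum of its spherical harmonics of degree at least $2$. The first lemma follows Groemer and Schneider \cite{GS}.

\begin{lemma}\label{gs}
If $K$ is a convex body with support function $h$ and $1\le j\le n-1$, then
\[
1-\zeta_{j-1}(K)/\zeta_j(K)\ge c\,\|h^\perp\|_{H^1(\Sp)}^2/\zeta_{n-1}(K)^2 .
\]
\end{lemma}
\begin{proof}
The numbers $g_i=\log(W_i/W_{i+1})$ are nondecreasing, and $\log\zeta_j$ is the mean of $g_j,\dots,g_{n-1}$. Hence
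\[
n^2\log(\zeta_j/\zeta_{j-1})\ge g_{n-1}-g_{n-2}\ge 1-\omega_nW_{n-2}/W_{n-1}^2\in[0,1].
\]
Now expand $nW_{n-1}=\int h$ and $nW_{n-2}=\int\big(h^2-\frac{|\nabla h|^2}{n-1}\big)$ in spherical harmonics. This gives $W_{n-1}^2-\omega_nW_{n-2}\ge c\|h^\perp\|^2_{H^1}$.
\end{proof}

\begin{lemma}\label{mono}
Let $E\subset\R^N$ be smooth, bounded and open. Let $F$ be smooth on $\R^N\setminus E$, with $D^2F\in\Gamma_{j+1}$, and let $DF$ be a positive multiple of the outer normal on $\de E$. Then $W_j(E)\le W_j(E')$ in each of these cases:
\begin{enumerate}
\item $E'\Supset E$ is smooth and bounded, and $DF$ is a positive multiple of its outer normal on $\de E'$;
\item $E'\supset E$ is a convex body.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $j\ge1$. In case (1) let $X=DF/\sqrt{\gamma^2+|DF|^2}$. The sum $S_j(DX)$ of the principal minors of $DX$ equals
\[
(\gamma^2+|DF|^2)^{-j/2}\big[(1-|X|^2)S_j(D^2F)+|X|^2S_j(D^2F|_{DF^\perp})\big]\ge0 .
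\]
It is a divergence, and $j\int_{E'\setminus E}S_j(DX)\to\int_{\de E'}\sigma_{j-1}-\int_{\de E}\sigma_{j-1}$ as $\gamma\to0$.

In case (2) we may take $E'\Supset E$ smooth with positive curvature. Let $\phi+1$ be the square of its gauge function with respect to a point of $E$. Apply (1) to a regularized maximum of $F$ and $a+b\phi$, choosing first $a$ and then $b$ large. Its Hessian is a convex combination of the two Hessians plus a nonnegative matrix, so it lies in $\Gamma_{j+1}$.
\end{proof}

The next statement is proved in Section 5.

\begin{prop}\label{af}
Let $1\le k\le n-1$. Let $F\in C^\infty(\R^n)$ satisfy $D^2F\in\Gamma_k$, $F\to+\infty$ at infinity, and $x\cdot DF>0$ for large $|x|$. If $a$ is a regular value and $E=\{F<a\}\ne\emptyset$, then $\zeta_0(E)\le\zeta_1(E)\le\dots\le\zeta_k(E)$.
\end{prop}

\subsection{The eigenvalue problem}
Let $\Omega$ be smooth with positive curvature. By \cite{Li,Wa}, the minimum in \eqref{var} is attained by a function $u\in C^\infty(\Omega)\cap C^{1,1}(\overline\Omega)$, unique up to a positive factor, with
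\[
S_k(D^2u)=\lambda_k(\Omega)(-u)^k,\quad u<0,\quad D^2u\in\Gamma_k\quad\text{in }\Omega,\qquad u=0\quad\text{on }\de\Omega .
\]
Being decreasing under inclusion and homogeneous of degree $-2k$, $\lambda_k$ extends continuously, in the Hausdorff distance, to all bounded open convex sets. By approximation, \emph{it suffices to prove our estimates for smooth domains with positive curvature}.

Put $\lambda_*=\lambda_k(B_1)$, and let $U(x)=U(|x|)$ be the eigenfunction of $B_1$ with $U(0)=-1$. It solves
\[
\tbinom nk\big(s^{n-k}(U')^k\big)'=n\lambda_*s^{n-1}(-U)^k,
\]
and we continue it slightly beyond $s=1$ by this equation. Multiplication by $|w|^{k+1}/(-U)^k$ and Young's inequality give, after rescaling,
\begin{equation}\label{picone}
\tbinom nk\int_0^R|w'|^{k+1}s^{n-k}ds\ge n\lambda_k(B_R)\int_0^R|w|^{k+1}s^{n-1}ds\qquad\text{if }w(R)=0.
\end{equation}
We define $\rho(t)$ by $U(\rho(t))=-t$, and set $q_0(t)=U'(\rho(t))=-1/\rho'(t)$ and $c_0=U'(1)$.

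\subsection{Rearrangements and their remainders}
Let $u$ be an eigenfunction, $M=\max(-u)$, $\Omega_t=\{-u>t\}$ and $\Sigma_t=\de\Omega_t$. The regular values $t\in(0,M)$ form an open set of full measure. For such $t$, choose a smooth convex set with positive curvature between $\overline\Omega_t$ and $\de\Omega$, and let $\phi$ be associated with it as in the proof of Lemma \ref{mono}. For large $b$, a regularized maximum of $u$ and $b\phi$ extends $u$ from $\overline\Omega_t$ to a function $F$ as in Proposition \ref{af}, with $\{F<-t\}=\Omega_t$. Consequently
\[
r(t):=\zeta_{k-1}(\Omega_t)\ \text{ is nonincreasing},\qquad \zeta_0(\Omega_t)\le r(t)\le R,
\]
and $r(t)\le\zeta_k(\Omega_t)$ if $k<n$. (If $k=n$, the function $u$ is convex and these facts are classical.)

Let $d\mu_t=\sigma_{k-1}\,d\mathcal H^{n-1}/\big(n\omega_n\binom{n-1}{k-1}\big)$ on $\Sigma_t$, and $q(t)=-1/r'(t)$. The first variation of $W_{k-1}$ and \eqref{reilly} give
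\begin{equation}\label{flux}
\int\frac{d\mu_t}{|Du|}=\frac{r^{n-k}}{q},\qquad
J(t):=\int|Du|^kd\mu_t=\frac1{\omega_n\binom nk}\int_{\Omega_t}S_k(D^2u)\,dx .
\end{equation}
The mass of $\mu_t$ is $\zeta_k(\Omega_t)^{n-k}$, which is read as $1$ if $k=n$. Hence
\begin{equation}\label{D}
\cD(t):=J-q^kr^{n-k}=\int B(|Du|,q)\,d\mu_t+(k+1)q^k\big(\zeta_k(\Omega_t)^{n-k}-r^{n-k}\big),
\end{equation}
where
\begin{equation}\label{B}
B(p,q)=p^k-(k+1)q^k+kq^{k+1}/p\ \ge\ q^{k-1}(p-q)^2/p .
\end{equation}
Both terms on the right of \eqref{D} are nonnegative.

\begin{lemma}\label{deficit}
We have
\[
\omega_n\tbinom nk\int_0^M\cD\,dt+(k+1)\omega_n\lambda_k(B_R)\int_0^Mt^k\big(r^n-\zeta_0(\Omega_t)^n\big)dt
\le\big(\lambda_k(\Omega)-\lambda_k(B_R)\big)\int_\Omega(-u)^{k+1}.
\]
In particular $\eps(\Omega)\ge0$.
\end{lemma}
\begin{proof}
Let $w(s)=|\{t:r(t)>s\}|$ be the inverse function of $r$. It is absolutely continuous, because $r'<0$ on an open set of full measure, and $w(R)=0$. By \eqref{flux} and a change of variables,
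\begin{equation}\label{ps}
\lambda_k(\Omega)\int_\Omega(-u)^{k+1}=\omega_n\tbinom nk\int_0^MJ\,dt
=\omega_n\tbinom nk\Big(\int_0^M\cD\,dt+\int_0^R|w'|^{k+1}s^{n-k}ds\Big).
\end{equation}
Now use \eqref{picone}, together with $n\int w^{k+1}s^{n-1}ds=(k+1)\int t^kr^ndt$ and $\int_\Omega(-u)^{k+1}=(k+1)\omega_n\int t^k\zeta_0(\Omega_t)^ndt$.
\end{proof}

\subsection{Asymmetry measures}
Let $r_\Omega$ and $R_\Omega$ be the inradius and the circumradius, and $d_H$ the Hausdorff distance. Following \cite{DG},
\[
d_k(\Omega)=1-\frac{r_\Omega}R,\qquad D_k(\Omega)=\frac{R_\Omega}R-1,\qquad
\delta_H(\Omega)=\min_zd_H(\Omega,\Omega^*_{n-1}+z).
\]
We work with $\delta(\Omega)=R^{-1}\min_zd_H(\Omega,B_R+z)$. The monotonicity of the quermassintegrals gives
\begin{equation}\label{compare}
0\le d_k,\,D_k\le\delta,\qquad \tfrac12(d_k+D_k)\le\delta_H/R\le2\delta .
\end{equation}
If $h$ is the support function of a compact set $K\subset\overline B_a$, then $|\nabla h|^2=|x|^2-h^2$ at the support point $x$, so that
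\begin{equation}\label{lip}
|\nabla h|^2\le a^2-h^2\quad\text{a.e.\ on }\Sp .
\end{equation}

\begin{lemma}\label{trace}
For $a\in\{0,n\}$ and $f=f(t,\theta)$,
\[
\|f(0)\|^2_{H^{1/(a+2)}(\Sp)}\le C\int_0^{1/4}\big(\|\de_tf\|_{L^2}^2+t^a\|f\|^2_{H^1}\big)dt .
\]
\end{lemma}
\begin{proof}
Let $y(t)$ be the coefficient of a harmonic of degree $i-1$, and $T=\frac14i^{-2/(a+2)}$. Averaging $y(0)^2\le2y(t)^2+2T\int_0^T(y')^2$ over $t\in(T/2,T)$, we get $y(0)^2/T\le C\int_0^T\big((y')^2+i^2t^ay^2\big)$. Sum over all the harmonics.
\end{proof}

\begin{lemma}\label{interp}
Let $f$ be a function on $\Sp$ with $\|f\|_\infty\ge c\delta$ and $|\nabla f|\le C\sqrt\delta$, where $\delta\le C$. If $0<2s<n-1$, then $\|f\|^2_{H^s}\ge c_s\,\delta^{\frac{n+3}2-s}$. If $n=2$ and $\delta$ is small, then $\|f\|^2_{H^{1/2}}\ge c\,\delta^2/|\log\delta|$.
\end{lemma}
\begin{proof}
We have $|f|\ge c\delta$ on a cap of radius $c\sqrt\delta$, so $\|f\|_p^2\ge c\,\delta^{2+(n-1)/p}$. Use the Sobolev embedding with $p=\frac{2(n-1)}{n-1-2s}$. If $n=2$, use $\|f\|_p^2\le Cp\|f\|^2_{H^{1/2}}$ with $p=|\log\delta|$.
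\end{proof}

\section{The case of the Monge--Amp\`ere operator}
For $k=n$ the deficit need not be small, and it controls a Sobolev norm.

\begin{theo}\label{thma}
Let $k=n$, and let $\Omega$ be a bounded open convex set with support function $h_\Omega$. Then
\begin{equation}\label{ma}
\eps(\Omega)\ge c\,R^{-2}\|h_\Omega^\perp\|^2_{H^{1/(n+2)}(\Sp)}\ge c'\,\delta(\Omega)^{\frac{(n+1)(n+4)}{2(n+2)}},
\end{equation}
with $c,c'>0$ depending only on $n$. Moreover, there are smooth convex domains with $\eps\to0$ for which $d_n$, $D_n$ and $\delta_H/R$ are all at least $c\,\eps^{\frac{2(n+2)}{(n+1)(n+4)}}$.
\end{theo}

\begin{rem}
By \eqref{compare}, this is the third case of \eqref{main}. It also follows that $\|h_\Omega^\perp\|_{L^2}\le CR\sqrt{\eps(\Omega)}$, that is, the $L^2$ distance from the Steiner ball is quadratically stable.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thma}]
Normalize $R=M=1$ and put the Steiner point at the origin. Then $h_\Omega^\perp=h_\Omega-1$ and $\operatorname{diam}\Omega\le C$. Let $h(t,\cdot)$ be the support function of $\Omega_t$; its mean is $r(t)$. Since $u$ is convex, $h$ is concave in $t$. So, for $t\le1/2$, we have $r\ge1/2$ and $p:=-\de_th=1/|Du|\le C$.

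The Gauss map carries $\mu_t$ to the uniform probability measure on $\Sp$, and $1/q$ is the mean of $p$. As $p^{-n}$ is uniformly convex on $(0,C]$, for $t\le 1/2$ we obtain
\[
\cD(t)=\frac1{n\omega_n}\int_\Sp p^{-n}-q^n\ge c\|p-1/q\|_{L^2}^2\ge c\|\de_th^\perp\|^2_{L^2}.
\]
By Lemma \ref{gs}, $r^n-\zeta_0^n\ge r^{n-1}(r-\zeta_{n-2})\ge c\|h^\perp\|^2_{H^1}$. Since $\int_\Omega(-u)^{n+1}\le\omega_n$, Lemma \ref{deficit} yields
\[
\int_0^{1/2}\big(\|\de_th^\perp\|^2_{L^2}+t^n\|h^\perp\|^2_{H^1}\big)dt\le C\eps(\Omega),
\]
and Lemma \ref{trace} gives the first inequality in \eqref{ma}. Next, let $\delta'=\|h_\Omega-1\|_\infty\ge\delta(\Omega)$. By \eqref{lip}, $|\nabla h_\Omega|^2\le C\delta'$. The second inequality follows from Lemma \ref{interp}, because $\frac{n+3}2-\frac1{n+2}=\frac{(n+1)(n+4)}{2(n+2)}$.

\emph{Optimality.} Let $d\to0$ and $\ell=d^{(n+2)/2}$. Take a smooth even function $\varphi$ on $\Sp$ with mean zero, supported in two antipodal caps of radius $\ell$, such that $|\nabla^i\varphi|\le a\ell^{2-i}$ for $i\le2$ and $\max\varphi,\ -\min\varphi\ge ca\ell^2$. Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and set
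\[
h(t,\theta)=\rho(t)+\chi(t/d)\varphi(\theta).
\]
The equation of $U$ gives $\rho''\le-ct^n$ for $t\le1/2$. So, if $a$ is a small constant, $h$ is concave and decreasing in $t$, and $\nabla^2h+hI>0$. Hence the $h(t,\cdot)$ are the support functions of the sets $\{w\le-t\}$ of a smooth convex function $w$. Its domain $\Omega=\{w<0\}$ has $R=1$.

Since $\varphi$ has mean zero, \eqref{flux} gives
\[
\int_\Omega(-w)\det D^2w=\frac1n\int_0^1\!\!\int_\Sp|\de_th|^{-n}\le\int_{B_1}(-U)\det D^2U+C\ell^{n+3}/d .
\]
The derivative of the volume in the direction $\varphi$ is $\int\varphi\,(\det(\nabla^2h+hI)-\rho^{n-1})=O(\ell^{n+1})$. Therefore $\int_\Omega(-w)^{n+1}\ge\int_{B_1}(-U)^{n+1}-Cd^{n+1}\ell^{n+1}$. As $d^{n+1}=\ell^2/d$, we conclude that
\[
\eps(\Omega)\le C\ell^{n+3}/d=C(\ell^2)^{\frac{n+3}2-\frac1{n+2}} .
\]
The width of $\Omega$ in the direction $\theta$ is $2+2\varphi(\theta)$, so $d_n,D_n\ge c\ell^2$. The bound on $\delta_H$ follows from \eqref{compare}.
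\end{proof}

\section{The case of the $k$-Hessian operator, $1\le k\le n-1$}
Let $\Theta(\eps)=\eps^{2/(n+2)}$ if $n\ge3$, and $\Theta(\eps)=\sqrt{\eps|\log\eps|}$ if $n=2$.

\begin{theo}\label{thmk}
Let $1\le k\le n-1$. There are $\eps_0,C>0$, depending only on $n$ and $k$, such that every bounded open convex set $\Omega\subset\R^n$ with
\[
\lambda_k(\Omega)\le(1+\eps)\lambda_k(\Omega^*_{k-1}),\qquad 0<\eps\le\eps_0,
\]
satisfies $\delta(\Omega)\le C\,\Theta(\eps)$. Moreover, each of $d_k$, $D_k$ and $\delta_H/R$ is at least $c\,\Theta(\eps(\Omega))$ along some family of smooth convex domains with $\eps(\Omega)\to0$.
\end{theo}

\begin{rem}
By \eqref{compare}, this gives the first two cases of \eqref{main}. The same rate holds for $R_\Omega/r_\Omega-1$.
\end{rem}

\begin{rem}
In \cite[Theorem 4.1]{DG} the exponent for $d_k$ is written as the maximum of $\frac1{k+1}$ and $\frac{2k}{(k+1)(n+3)}$. The proof given there yields their minimum, which is smaller than $\frac2{n+2}$. By Theorem \ref{thmk}, the estimate with the maximum fails when $n>2k$.
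\end{rem}

We prepare the proof with five lemmas. The first one is qualitative.

\begin{lemma}\label{qual}
If $\eps(\Omega)\to0$, then $\delta(\Omega)\to0$.
\end{lemma}
\begin{proof}
For $k=1$ this is in \cite{Me}. Let $k\ge2$ and $R=1$. For $0<\varrho\le1$ set
\[
m(\varrho)=\inf_{w(1)=0}\frac{\binom nk\int_0^1|w'|^{k+1}s^{n-k}ds}{n\int_0^\varrho|w|^{k+1}s^{n-1}ds}.
\]
The infimum is attained, since Hardy's inequality $\int|w|^{k+1}s^{n-2}\le C\int|w'|^{k+1}s^{n-k}$ provides compactness. Suppose $\varrho<1$ and $m(\varrho)\le\lambda_*$. By \eqref{picone} a minimizer then vanishes on $(\varrho,1)$, whence $m(\varrho)\ge\lambda_k(B_\varrho)>\lambda_*$, which is absurd. So the nonincreasing function $m$ exceeds $\lambda_*$ on $(0,1)$.

Since $\zeta_0(\Omega_t)\le\min\{r(t),\zeta_0(\Omega)\}$, \eqref{ps} gives $\lambda_k(\Omega)\ge m(\zeta_0(\Omega))$. Thus $\zeta_0(\Omega)\to1$. As $\zeta_1(\Omega)\le R=1$, the isoperimetric deficit of $\Omega$ tends to zero. Hence $\Omega$ converges, up to translations, to the unit ball \cite{GS}.
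\end{proof}

In the other four lemmas $\delta=\delta(\Omega)>0$ is smaller than a constant depending on $n$ and $k$, and $\eps=\eps(\Omega)\le\delta^2$. We dilate and translate $\Omega$ so that
\[
\lambda_k(\Omega)=\lambda_*,\qquad R=(1+\eps)^{1/(2k)},\qquad B_{1-2\delta}\subset\Omega\subset B_{1+2\delta}.
\]
At $|x|=1$ the eigenvalues of $D^2U$ are $c_0(1,\dots,1,-\frac{n-k}k)$. Those of $S_k^{ij}(D^2U)$ are $c_0^{k-1}\binom{n-1}{k-1}$ and $\frac1kc_0^{k-1}\binom{n-2}{k-1}$, which are positive because $k<n$. Hence
\begin{equation}\label{ell}
\mathcal L=S_k^{ij}(D^2U)\de_{ij}\ \text{ is uniformly elliptic, and }\ S_j(D^2U)\ge c\ \text{ for }j<k,
\end{equation}
in a neighborhood of $\overline B_1$.

\begin{lemma}\label{close}
The eigenfunction $u$ can be normalized so that $|u-U|\le C\delta$ in $\Omega$.
\end{lemma}
\begin{proof}
Let $y=U-u$ and $a=k\lambda_*(-U)^{k-1}$. In $B_{1-2\delta}$, the concavity of $S_k^{1/k}$ gives $\mathcal Lu\ge a(-u)$, while $\mathcal LU=a(-U)$. So $\mathcal Ly+ay\le0$.

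Fix $\varrho<1$ so close to $1$ that the maximum principle for narrow domains holds for $\mathcal L+a$ in $B_1\setminus B_\varrho$. Normalize $u$ by $\min_{\overline B_\varrho}y=0$. Since $y\ge U\ge-C\delta$ outside $B_{1-2\delta}$, we get $y\ge-C\delta$ in all of $\Omega$, and then $\mathcal Ly\le C\delta$ in $B_{1-2\delta}$. Apply the weak Harnack inequality \cite[Theorem 9.22]{GT} to $y+C\delta$. For some $p\in(0,n)$ and every fixed $\varrho'<1$, it gives
\begin{equation}\label{wh}
\|y\|_{L^p(B_{\varrho'})}\le C(\varrho')\delta .
\end{equation}

Now let $\tilde U(x)=U(x/(1+2\delta))$ and $\tilde y=\tilde U-u=y+O(\delta)$, so that $\tilde y\le0$ on $\de\Omega$. Where $D^2\tilde y\le0$, the superadditivity of $S_k^{1/k}$ and Maclaurin's inequality give
\[
\det(-D^2\tilde y)^{1/n}\le S_k(D^2u)^{1/k}-S_k(D^2\tilde U)^{1/k}\le C(\tilde y^++\delta).
\]
Let $Y=\max\tilde y^+$. By the ABP estimate \cite[Lemma 9.2]{GT} and \eqref{wh},
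\[
Y\le C\delta+C\|\tilde y^+\|_{L^n(\Omega)}\le C\delta+C|\Omega\setminus B_{\varrho'}|^{1/n}Y+C(\varrho')Y^{1-p/n}\delta^{p/n}.
\]
Fixing $\varrho'$ close to $1$, we get $Y\le C\delta$.
\end{proof}

For $0\le t\le1/2$, let $h(t,\cdot)$ be the support function of the possibly nonconvex set $\{x\in\overline\Omega:u\le-t\}$, and let $g(t,\theta)=h(t,\theta)-\rho(t)$. Lemmas \ref{close} and \ref{deficit} and \eqref{lip} give
\begin{equation}\label{basic}
B_{\rho(t)-C\delta}\subset\Omega_t\subset B_{\rho(t)+C\delta},\quad |g|\le C_0\delta,\quad|\nabla_\theta g|\le C\sqrt\delta,\quad\int_0^M\cD\,dt\le C\eps .
\end{equation}

\begin{lemma}\label{inner}
There is $\ell=C_1\sqrt\delta$ such that $|\de_tg|\le C\ell$ for $\ell\le t\le3\ell$, and $\|g^\perp(2\ell)\|^2_{H^{1/2}}\le C\eps$.
\end{lemma}
\begin{proof}
We use Savin's theorem \cite[Theorem 1.1]{Sa}. Let $\mathcal F(N,z,y)$ be nondecreasing in $N$, with $\mathcal F(0,0,y)=0$. Assume that it is uniformly elliptic and bounded in $C^2$ for $|N|,|z|\le\gamma$ and $y\in B_1$. Then there is $c_1>0$, depending only on $n$, $\gamma$ and these bounds, such that every solution of $\mathcal F(D^2v,v,y)=0$ in $B_1$ with $|v|\le c_1$ satisfies $\|v\|_{C^2(B_{1/2})}\le\gamma$.

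Let $f(A,z)=\sup\{s:A-sI\in\Gamma_k,\ S_k(A-sI)\ge\lambda_*|z|^k\}$. It is nondecreasing in $A$, and $f(D^2u,u)=f(D^2U,U)=0$ in $\Omega\cap B_1$. If $u(x_0)\le-\ell$ and $d=c\ell$, then $B_d(x_0)\subset\Omega$ and $U\le-c\ell$ in this ball. We take
\[
v(y)=d^{-2}(u-U)(x_0+dy),\qquad \mathcal F(N,z,y)=f\big(D^2U(x_0+dy)+N,\ U(x_0+dy)+d^2z\big).
\]
By \eqref{ell} and the implicit function theorem, the hypotheses hold uniformly for any small fixed $\gamma$. Also $|v|\le C/C_1^2\le c_1$ if $C_1$ is large. Therefore
\[
|D(u-U)|\le\gamma\ell,\qquad|D^2(u-U)|\le\gamma\qquad\text{on }\{u\le-\ell\}.
\]
It follows that, for $\ell\le t\le1/2$, $\Sigma_t$ is a convex radial graph. On it, the curvatures and $|Du|$ lie between two positive constants, and so does $q$ by \eqref{flux}. Moreover $\de_tg=1/q_0-1/|Du|=O(\ell)$.

The Gauss map carries $\mu_t$ to a measure comparable to the uniform one. By \eqref{D}, \eqref{B} and Lemma \ref{gs},
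\[
\cD(t)\ge c\big(\|\de_th^\perp\|^2_{L^2}+\|h^\perp\|^2_{H^1}\big),\qquad \ell\le t\le1/2 .
\]
Since $g^\perp=h^\perp$, we conclude by \eqref{basic} and Lemma \ref{trace} with $a=0$.
\end{proof}

It remains to compare $g(2\ell,\cdot)$ with $g(0,\cdot)$. We begin next to the boundary.

\begin{lemma}\label{bdry}
There is $b_0>0$ such that $|g(t,\theta)-g(0,\theta)|\le\delta/64$ for $0\le t\le b_0\sqrt\delta$ and all $\theta$.
\end{lemma}
\begin{proof}
Let $x_0\in\de\Omega$ have outer normal $\theta$, so that $|x_0-\theta|\le C\sqrt\delta$. Put $d(x)=(x_0-x)\cdot\theta$, which is nonnegative in $\Omega$. Let $b$ be small and $\sqrt\delta\le b^2$. The constants below do not depend on $b$.

In the cap $\Omega\cap\{d<b\sqrt\delta\}$ we have $|x|\ge1-2\delta-d$. Hence $u\ge-c_0d-C\delta$ and $S_k(D^2u)\le(Cb\sqrt\delta)^k$ there. Also $|x-\theta|^2\le Cb\sqrt\delta$. For large $C'$, the convex function
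\[
-\big(c_0+C\sqrt\delta/b\big)d+C'b\sqrt\delta\,\big(|x-\theta|^2-Cb\sqrt\delta\big)
\]
lies below $u$ on the boundary of the cap and has a larger $S_k$, so it lies below $u$ in the cap. Thus $-u\le c_0d+Cb^2\delta$ where $d\le b^3\sqrt\delta$. This gives
\begin{equation}\label{up}
h(t,\theta)\le h(0,\theta)-t/c_0+Cb^2\delta\qquad\text{for }t\le c_0b^3\sqrt\delta .
\end{equation}

Next let $\varrho=b\sqrt\delta$. In $\Omega\cap B_\varrho(x_0)$ we have $|x|\le1-d+C\delta$, so the subharmonic function $u+c_0d$ is at most $C\delta$. At $x\in\de\Omega\cap B_\varrho(x_0)$ the outer normal $\nu$ satisfies $|\nu-\theta|\le C\sqrt\delta$. By convexity, $d(x)\le(x_0-x)\cdot(\theta-\nu)\le Cb\delta$. The function
\[
\psi=\big(|x-x_0|^2-nd^2\big)/\varrho^2+nd/\varrho
\]
is harmonic, nonnegative in $\Omega\cap B_\varrho(x_0)$, and at least $1$ on $\Omega\cap\de B_\varrho(x_0)$. Hence $u+c_0d\le Cb\delta+C\delta\psi$. For $0<s\le b^2\sqrt\delta$ the point $x_0-s\theta$ belongs to $\Omega$, since $x_0-\theta$ does, and there $u\le-c_0s+Cb\delta$. Therefore
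\begin{equation}\label{down}
h(t,\theta)\ge h(0,\theta)-t/c_0-Cb\delta\qquad\text{for }t\le c_0b^3\sqrt\delta .
\end{equation}
As $\rho(t)=1-t/c_0+O(t^2)$, the lemma follows from \eqref{up} and \eqref{down} by fixing $b$ small.
\end{proof}

The last lemma is the main step. The weight $\sigma_{k-1}$ in \eqref{D} may degenerate in the layer $\{u>-\ell\}$, but it controls the Jacobian of a suitable contact map.

\begin{lemma}\label{cross}
If $|g(2\ell,\theta_0)-g(0,\theta_0)|\ge\delta/8$ for some $\theta_0$, then $\eps\ge c\,\delta^{(n+2)/2}$.
\end{lemma}
\begin{proof}
\emph{Step 1: a regularization in $t$.} For $\Lambda>0$ let $\Psi_\tau(s)=\rho(s)+\frac\Lambda2(s-\tau)^2$ and
\begin{equation}\label{G}
G(\tau,\theta)=\max_{0\le s\le1/2}\Big[g(s,\theta)-\frac\Lambda2(s-\tau)^2\Big]
=\max_{x\in\overline\Omega,\ u(x)\ge-1/2}\big[x\cdot\theta-\Psi_\tau(-u(x))\big].
\end{equation}
At a maximum point, $s=-u(x)$ satisfies $|s-\tau|\le\varsigma:=2\sqrt{C_0\delta/\Lambda}$. By Lemmas \ref{inner} and \ref{bdry} we can fix $\Lambda=\Lambda(n,k)$ so large that $\varsigma\le\ell/2$ and
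\[
|G(2\varsigma,\cdot)-g(0,\cdot)|\le\delta/64,\qquad|G(2\ell,\cdot)-g(2\ell,\cdot)|\le\delta/64 .
\]
By \eqref{basic}, $|G(2\ell,\cdot)-G(2\varsigma,\cdot)|\ge\delta/32$ on a cap $\mathcal C$ of center $\theta_0$ and radius $c\sqrt\delta$. The function $G$ is Lipschitz. With $\mathcal R=[2\varsigma,2\ell]\times\mathcal C$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{low}
\int_{\mathcal R}|\de_\tau G|^2\ge c\,\delta^{(n+2)/2}.
\end{equation}

\emph{Step 2: the contact map.} Let $x$ be a maximum point in \eqref{G} for some $(\tau,\theta)\in\mathcal R$. Then $\varsigma\le s\le3\ell$, so $x$ is an interior point, and $|x-\theta_0|\le C\sqrt\delta$ by \eqref{basic}. The first and second order conditions are
\[
\theta=\frac{Du}{|Du|},\qquad \frac1{q_0(s)}-\frac1{|Du|}=\Lambda(s-\tau),\qquad
N:=D^2u+\Psi_\tau''(s)|Du|\,Du\otimes Du\ge0 .
\]
In particular $|Du|=q_0(s)+O(\sqrt\delta)$. Wherever $G$ is differentiable, $\de_\tau G=\Lambda(s-\tau)$.

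The first two conditions express $(\tau,\theta)$ as a smooth function $T(x)$. Differentiating them,
\[
d\theta=\frac{(I-\theta\otimes\theta)N\,dx}{|Du|},\qquad d\tau=-\frac{\theta\cdot N\,dx}{\Lambda|Du|^2}.
\]
So the Jacobian of $T$ is $\det N/(\Lambda|Du|^{n+1})$. We claim that
\begin{equation}\label{jac}
\det N\le C(\sigma_{k-1}+\ell).
\end{equation}
Since $S_k$ is affine along rank one directions, \eqref{reilly} gives
\[
S_k(N)=\lambda_*s^k+\Psi_\tau''|Du|^{k+2}\sigma_{k-1}\le C(\ell+\sigma_{k-1}).
\]
If $\sigma_{k-1}\le1$, then \eqref{jac} follows from $\det N\le S_k(N)^{n/k}$. Let $\sigma_{k-1}>1$, and let $e_1\ge\dots\ge e_n\ge0$ be the eigenvalues of $N$. As $N$ and $D^2u$ agree on $\theta^\perp$, interlacing gives $\sigma_{k-1}\le Ce_1\cdots e_{k-1}$. Hence
\[
e_1\cdots e_k\le S_k(N)\le C\sigma_{k-1}\le Ce_1\cdots e_{k-1}.
\]
Thus $e_k\le C$ and $\det N\le Ce_1\cdots e_k\le C\sigma_{k-1}$. This proves \eqref{jac}.

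\emph{Step 3: comparison with $\cD$.} Let $Z$ be the compact set of the maximum points of Step 2 at which $\big|1/q_0(-u)-1/|Du|\big|\ge\delta^{3/4}$. Both $\mathcal R$ and $Z$ have measure at most $C\delta^{n/2}$. The area formula, \eqref{jac} and the coarea formula give
\begin{align}
\int_{\mathcal R}|\de_\tau G|^2&\le C\delta^{\frac{n+3}2}+C\int_Z\big(|Du|-q_0(-u)\big)^2(\sigma_{k-1}+\ell)\,dx\notag\\
&\le C\delta^{\frac{n+3}2}+C\int_0^{3\ell}\!\!\int_{Z\cap\Sigma_t}\big(|Du|-q_0(t)\big)^2d\mu_t\,dt .\label{high}
\end{align}
We show that the inner integral is at most $C\cD(t)$ for regular $t$. By \eqref{basic} and Lemma \ref{mono}(2), $r=\rho+O(\delta)$. By Lemma \ref{close} and \eqref{flux}, applied to $u$ and to $U$, $J=q_0^k\rho^{n-k}+O(\delta)$.

If $\cD(t)\le\delta$, the identity $q^kr^{n-k}=J-\cD$ gives $q=q_0+O(\delta)$. On $Z\cap\Sigma_t$ we then have $(|Du|-q_0)^2\le CB(|Du|,q)$, by \eqref{B} and the definition of $Z$, and \eqref{D} applies. If $\cD(t)>\delta$, the inner integral is at most $C\delta\,\mu_t(Z)\le C\delta J(t)\le C\cD(t)$.

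Now \eqref{low}, \eqref{high} and \eqref{basic} give $c\,\delta^{(n+2)/2}\le C\delta^{(n+3)/2}+C\eps$. Since $\delta$ is small, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmk}]
Write $\eps=\eps(\Omega)$. By Lemma \ref{qual}, $\delta$ is small. It is enough to show that $\eps\ge c\,\delta^{(n+2)/2}$ if $n\ge3$, and $\eps\ge c\,\delta^2/|\log\delta|$ if $n=2$. So we may assume $\eps\le\delta^2$ and use the previous lemmas.

If $\|g^\perp(2\ell)\|_\infty\ge\delta/8$, the bound follows from Lemmas \ref{inner} and \ref{interp}, since $|\nabla g^\perp|\le C\sqrt\delta$ by \eqref{basic}. If $\|g(2\ell)-g(0)\|_\infty\ge\delta/8$, it follows from Lemma \ref{cross}. If neither holds, the support function of $\Omega$ is within $\delta/4$ of a function $a+z\cdot\theta$. Then $B_{a-\delta/4}\subset\Omega-z\subset B_{a+\delta/4}$, so $|a-R|\le\delta/4$ and $R\delta\le\delta/2$. This is impossible, as $R\ge1$.

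\emph{Optimality.} Let $\ell\to0$ now be a free parameter. Fix a unit vector $e$, and put $p=(1+\ell)e$ and $y=|x-p|$. Let $\mathbf A=(S_k^{ij}(D^2U(e)))$ and $|\xi|_*^2=\xi\cdot\mathbf A^{-1}\xi$. On $B_{1+\ell/2}$ we define, with either choice of sign,
\[
v=\begin{cases}
a\ell^{2+\beta}\big(\pm|x-p|_*^{-\beta}+K|x|^2\big),\quad\beta=n-2\pm\frac14, &\text{if }n\ge3,\\
\pm a\ell^2\log(3/y) &\text{if }n=2.
\end{cases}
\]
Let $w_s=U+sv$ and $\Omega^s=\{w_s<0\}$ for $0\le s\le1$, and $\Omega=\Omega^1$. Given $K$, for small $a$ the function $v$ is small in $C^2$. So the $\Omega^s$ are smooth convex sets whose curvatures lie between two positive constants.

Let $n\ge3$. Then $|D^iv|\le C(K)a\ell^{2+\beta}y^{-\beta-i}$ for $i\le2$, and $\mathbf A^{ij}\de_{ij}|\xi|_*^{-\beta}=\pm\frac\beta4|\xi|_*^{-\beta-2}$. The coefficients of $\mathcal L$ differ from $\mathbf A$ by $O(y)$. In $\Omega$ we have $-U\ge v$, and so $S_k(D^2U)\ge-Ca\ell^{2+\beta}y^{-\beta}$. Hence
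\[
S_k(D^2w_1)\ge a\ell^{2+\beta}\big(cy^{-\beta-2}-Cy^{-\beta-1}+cK\big)-C|D^2v|^2>0\quad\text{in }\Omega,
\]
if we fix first $K$ large and then $a$ small. By \eqref{ell}, $w_1$ is $k$-convex and can be used in \eqref{var}. If $n=2$, then $k=1$ and any test function is allowed.

Write $\mathcal N(s)=\int_{\Omega^s}(-w_s)^{k+1}$ and $\mathcal W(s)=W_{k-1}(\Omega^s)$, and let
\[
\mathcal G(s)=\int_{\Omega^s}(-w_s)S_k(D^2w_s)-\lambda_*\mathcal N(s)+\Lambda_0\mathcal W(s),\qquad
\Lambda_0=\frac{n\binom{n-1}{k-1}}{n-k+1}\,c_0^{k+1}.
\]
By \eqref{reilly} and the first variation of $W_{k-1}$,
\begin{equation}\label{firstvar}
\mathcal G'(s)=-(k+1)\int_{\Omega^s}v\big(S_k(D^2w_s)-\lambda_*(-w_s)^k\big)+\int_{\de\Omega^s}v\,\sigma_{k-1}\frac{|Dw_s|^{k+1}-c_0^{k+1}}{|Dw_s|}.
\end{equation}
On $\de\Omega^s$ we have $|Dw_s|-c_0=O(|v|+|x\cdot Dv|+|Dv|^2)$. If $n\ge3$, then $2\beta+2>n$, and we get
\[
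|\mathcal G'|\le C\ell^{4+2\beta}\Big(\int_{\Omega^s}y^{-2\beta-2}+\int_{\de\Omega^s}y^{-2\beta-1}\Big)\le C\mathcal E,\qquad \mathcal E:=\ell^{n+2}.
\]
If $n=2$, then $v$ is harmonic, and $|x\cdot Dv|+|Dv|^2\le C\ell^2(1+\ell/y^2)$ on $\de\Omega^s$. So $|\mathcal G'|\le C\mathcal E$ with $\mathcal E:=\ell^4|\log\ell|$. In both cases, setting $\beta=0$ when $n=2$,
\[
|\mathcal N(1)-\mathcal N(0)|+|\mathcal W(1)-\omega_n|\le C\ell^{2+\beta}\le C\sqrt{\mathcal E}.
\]

The expression \eqref{firstvar} vanishes at $s=0$ for every smooth $v$. Applying this to the dilations of $U$, we find $\Lambda_0/\mathcal N(0)=2k\lambda_*/((n-k+1)\omega_n)$. Hence $\mathcal G(1)\le\mathcal G(0)+C\mathcal E$ implies
\[
\lambda_k(\Omega)\le\lambda_*\Big(1-\frac{2k}{n-k+1}\,\frac{\mathcal W(1)-\omega_n}{\omega_n}\Big)+C\mathcal E
\le\lambda_*\Big(\frac{\mathcal W(1)}{\omega_n}\Big)^{-\frac{2k}{n-k+1}}+C\mathcal E ,
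\]
that is, $\eps(\Omega)\le C\mathcal E$.

Finally, let $\varkappa=\ell^2$ if $n\ge3$ and $\varkappa=\ell^2|\log\ell|$ if $n=2$. Then $\Theta(\eps(\Omega))\le C\varkappa$ and $R=1+o(\varkappa)$. With the sign $+$, the convex set $\Omega$ lies in $B_1$ and omits $(1-c\varkappa)e$. Its minimal width is then at most $2-c\varkappa$, so $d_k\ge c\varkappa$. With the sign $-$, $\Omega$ contains $B_{1-o(\varkappa)}$ and the point $(1+c\varkappa)e$, so $D_k\ge c\varkappa$. In both cases $\delta_H\ge c\varkappa$ by \eqref{compare}.
\end{proof}

\section{The Aleksandrov--Fenchel inequalities for level sets}
We now prove Proposition \ref{af}. Since $\Gamma_k\subset\Gamma_j$ for $j\le k$, and $\zeta_0\le\zeta_1$ is the isoperimetric inequality, it is enough to show that $\zeta_m(E)\le\zeta_{m+1}(E)$ for $m=k-1\in\{1,\dots,n-2\}$.

In this section $\sigma_j$ is a function of $n$ principal curvatures, and $T_j$ is the Newton tensor, with eigenvalues $\sigma_j(\kappa|i)$ and $T_{-1}=0$. We need a Newton inequality in $n$ variables whose main constant is the one for $n-1$ variables,
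\[
c_m=\frac{m(n-1-m)}{(m+1)(n-m)}.
\]

\begin{lemma}\label{newton}
There is a real number $C_m$ such that, if $\sigma_m>0$ and $|e|\le1$, then
\[
\frac{\sigma_{m+1}\sigma_{m-1}}{\sigma_m}\le c_m\sigma_m+C_m\big(\sigma_m|e|^2-T_m(e,e)\big)+(1-|e|^2)\sigma_m .
\]
\end{lemma}
\begin{proof}
The right-hand side is affine in $e\otimes e$, and the case $e=0$ follows from Newton's inequality. So we may assume that $e$ is the $i$-th principal direction. Write $x=\kappa_i$ and $a_j=\sigma_j(\kappa|i)=\binom{n-1}jE_j$, so that $\sigma_j=a_j+xa_{j-1}$. Let $c=c_m$, $c'=c_{m-1}$ and $C_m=1-2c+cc'$. We must prove that
\[
c\sigma_m^2+C_m\sigma_mxa_{m-1}-\sigma_{m+1}\sigma_{m-1}=\alpha x^2+\beta x+\gamma\ge0 .
\]
Since $c+C_m-c'=(1-c)(1-c')\ge0$, the coefficients satisfy
\begin{gather*}
\alpha\ge c'\tbinom{n-1}{m-1}^2(E_{m-1}^2-E_mE_{m-2})\ge0,\qquad
\gamma=c\tbinom{n-1}m^2(E_m^2-E_{m+1}E_{m-1})\ge0,\\
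\beta=cc'\tbinom{n-1}m\tbinom{n-1}{m-1}(E_mE_{m-1}-E_{m+1}E_{m-2}).
\end{gather*}
If $m=1$, then $\beta=0$. If $m\ge2$, we use Rosset's inequality \cite{Ro}, valid for all real variables:
\[
(E_mE_{m-1}-E_{m+1}E_{m-2})^2\le4(E_{m-1}^2-E_mE_{m-2})(E_m^2-E_{m+1}E_{m-1}).
\]
It gives $\beta^2\le4cc'\alpha\gamma\le4\alpha\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{af}]
\emph{Step 1: a star-shaped body in $\R^{n+1}$.} Fix $A>\max\{a,F(0)\}$ so large that $x\cdot DF+2(A-F)>0$ on $\{F\le A\}$, and let $\{F\le A\}\subset B_{R_0}$. For $L\ge1$ set
\[
K_0=\{(x,z)\in\R^n\times\R:F(x)+z^2/L^2\le A\}.
\]
The boundary $\cM_0$ is smooth and strictly star-shaped. Its curvatures lie in $\Gamma_m$, because the defining function has Hessian in $\Gamma_{m+1}$. The slice at height $z=Ls$ is the closure of $E_s=\{F<A-s^2\}$ for $s$ near $s_0=\sqrt{A-a}$, and $E_{s_0}=E$.

By the theorem of Gerhardt and Urbas \cite{Ge,Ur}, the flow of $\cM_0$ with outer normal speed
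\[
f=\frac{n-m}m\,\frac{\sigma_{m-1}}{\sigma_m}
\]
has a smooth solution $\cM_\tau=\de K_\tau$ for all $\tau\ge0$, which stays strictly star-shaped with curvatures in $\Gamma_m$. Under this flow, round cylinders $\mathbb S^{n-1}\times\R$ expand like $e^\tau$, and spheres like $e^{\tau(n-m)/(n-m+1)}$.

Fix $T>0$. From now on the constants may depend on $F$, $T$ and the cutoff chosen below, but not on $L$. By comparison, $K_T\subset\{|x|\le C,\ |z|\le CL\}$. A large power of the gauge function of $K_\tau$ has Hessian in $\Gamma_{m+1}$ away from the origin, by \eqref{reilly}. So Lemma \ref{mono}(2) bounds $W_j(K_\tau)$ by $CL$ for $j\le m$ and $\tau\le T$. The derivative of $W_j(K_\tau)$ is a positive multiple of $\int f\sigma_j$. Hence
\begin{equation}\label{global}
\int_{\cM_\tau}\sigma_j\le CL\quad(j<m),\qquad\int_0^T\!\!\int_{\cM_\tau}f\sigma_j\le CL\quad(j\le m).
\end{equation}

\emph{Step 2: reflection.} We use the Aleksandrov reflection, as in Chow and Gulliver \cite{CG}. Let $\mathcal H$ be a half-space and $\pi$ the reflection in its boundary. We claim that $\pi(K_0\cap\mathcal H)\subset K_0$ implies $\pi(K_\tau\cap\mathcal H)\subset K_\tau$.

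Let $\mathfrak t$ be the arrival time of the flow, with $\mathfrak t=0$ on $K_0$. Then $|D\mathfrak t|=1/f$ outside $K_0$, and $\mathfrak t$ differs from a multiple of $\log|(x,z)|$ by a bounded amount at infinity. For $\gamma>0$, the function $\mathfrak t\circ\pi-(1+\gamma)\mathfrak t$ is nonpositive on $\de\mathcal H$ and tends to $-\infty$. Suppose that it has a positive maximum at $X\in\mathcal H$. Then $\pi X$ and $X$ lie outside $K_0$. At $X$ the two level sets are tangent, and that of $\mathfrak t\circ\pi$ has the smaller second fundamental form but the larger value of $1/f$. This contradicts the monotonicity of $\sigma_m/\sigma_{m-1}$ on $\Gamma_m$. Letting $\gamma\to0$ proves the claim.

Apply the claim to $\{z>z_0\}$ with $z_0\ge0$, and to $\{x\cdot\theta>R_1\}$ with $R_1\ge R_0$. We find that the slices of $K_\tau$ decrease for $z>0$, so that $\nu_z\ge0$ there, and that
\begin{equation}\label{round}
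(x,z)\in K_\tau,\quad|y|\le|x|-2R_0\quad\Longrightarrow\quad(y,z)\in K_\tau .
\end{equation}

\emph{Step 3: localized quermassintegrals.} Let $\chi\ge0$ be smooth, with $\int\chi=1$, and supported in a small interval $I\subset(0,\infty)$ around $s_0$ on which $A-s^2$ is a regular value. Put $\eta(z)=\chi(z/L)/L$ and
\[
w_0(\tau)=\int_{K_\tau}\eta,\qquad w_{j+1}(\tau)=\frac1{n\binom{n-1}j}\int_{\cM_\tau}\eta\,\sigma_j\quad(0\le j\le m).
\]
Then $w_j(0)\to\int\chi(s)W_j(E_s)\,ds$ as $L\to\infty$.

For $1\le j\le m$ the tensor $T_{j-1}$ is positive and divergence free, with trace $(n-j+1)\sigma_{j-1}$. Apply the divergence theorem on $\cM_\tau$ to the fields $\eta T_{j-1}\nabla z$, $\eta\nu_zT_{j-1}\nabla z$ and $\eta T_{j-1}\nabla(|x|^2/2)$. We obtain
\begin{align*}
j\int\eta\nu_z\sigma_j&=\int\eta'T_{j-1}(\nabla z,\nabla z),\\
\int\eta\big(\sigma_j|\nabla z|^2-T_j(\nabla z,\nabla z)\big)&=j\int\eta\nu_z^2\sigma_j-\int\eta'\nu_zT_{j-1}(\nabla z,\nabla z),\\
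j\int\eta\,\sigma_j\,x\cdot\nu&=\int\eta\big((n-j+1)\sigma_{j-1}-T_{j-1}(\nabla z,\nabla z)\big)+\int\eta'T_{j-1}\big(\nabla z,\nabla\tfrac{|x|^2}2\big).
\end{align*}
By \eqref{global}, the terms containing $\eta'$ are $O(1/L)$. Since $0\le\nu_z\le1$ on the support of $\eta$, the first two identities give
\begin{equation}\label{null}
\int\eta\nu_z^2\sigma_j=O(1/L),\qquad\int\eta\big(\sigma_j|\nabla z|^2-T_j(\nabla z,\nabla z)\big)=O(1/L).
\end{equation}
Let $\bar\varrho$ be the maximum of $|x|$ on $K_T\cap\operatorname{supp}\eta$. The third identity, \eqref{null} and $nw_0=\int\eta\,x\cdot\nu$ give
\begin{equation}\label{mink}
w_j(T)\le\bar\varrho\,w_{j+1}(T)+O(1/L),\qquad0\le j\le m.
\end{equation}

The evolution equation of $\sigma_j$ and an integration by parts give
\[
\frac d{d\tau}\int\eta\sigma_j=\int f\Big[(j+1)\eta\sigma_{j+1}+(j+1)\eta'\nu_z\sigma_j-\eta''T_{j-1}(\nabla z,\nabla z)\Big].
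\]
For $j\le m$, the last two terms are $O(1/L)$ in $L^1(0,T)$, by \eqref{global}. For $j=m-1$ the first term is $(n-m)\int\eta\sigma_{m-1}$. For $j=m$ it is at most $(n-m-1)\int\eta\sigma_m+O(1/L)$, by Lemma \ref{newton} with $e=\nabla z$ and \eqref{null}. Therefore
\begin{equation}\label{growth}
w_m(T)=e^{(n-m)T}w_m(0)+O(1/L),\qquad w_{m+1}(T)\le e^{(n-m-1)T}w_{m+1}(0)+O(1/L).
\end{equation}

\emph{Step 4: conclusion.} Let $\varrho_L(s)$ be the maximum of $|x|$ on the slice of $K_T$ at height $Ls$. These functions are nonincreasing and uniformly bounded on $I$. Along a sequence $L\to\infty$ they converge pointwise to a function $\varrho$, by Helly's theorem. Comparison with inner spheres gives $\varrho\ge c_*e^{T/2}$ on $I$, with $c_*>0$ independent of $T$. We take $T$ so large that $\varrho>2R_0$.

Let $s\in I$ be an interior point at which $\varrho$ is continuous. In \eqref{mink} and \eqref{growth}, let $L\to\infty$ and then concentrate $\chi$ at $s$. By \eqref{round}, the lower limit of $w_0(T)$ is at least $\omega_n(\varrho-2R_0)^n$, where $\varrho=\varrho(s)$. We obtain
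\[
W_{m+1}(E_s)\ge\frac{e^T}\varrho\,W_m(E_s),\qquad e^{(n-m)T}W_m(E_s)\ge\omega_n\varrho^{-m}(\varrho-2R_0)^n .
\]
Hence
\[
W_{m+1}(E_s)^{n-m}\ge\omega_nW_m(E_s)^{n-m-1}\big(1-2R_0c_*^{-1}e^{-T/2}\big)^n .
\]
Letting $s\to s_0$ and then $T\to\infty$, we get $\zeta_{m+1}(E)\ge\zeta_m(E)$.
\end{proof}

\end{document}
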